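# The full Laguerre spectrum from non-intersecting Brownian bridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Remenik proved that twice the maximal height of $N$ non-intersecting Brownian bridges has the law of the largest singular value of an $(N+1)\times N$ real Gaussian matrix. We give $N$ explicit functionals of the same bridges, the first being twice the maximal height, whose joint law is that of all $N$ singular values. We prove corresponding identities for the Laguerre unitary and symplectic ensembles, and a full-spectrum version of the FitzGerald–Warren theorem for arbitrary drifts. In the limit we obtain the GOE and GSE edge point processes as functionals of the Airy line ensemble.

## 1. Introduction

### 1.1 Previous results

Let $B_1>\dots>B_N$ be standard Brownian bridges on $[0,1]$, from $0$ to $0$, conditioned not to intersect. Equivalently, they are the eigenvalues of an $N\times N$ Hermitian Brownian bridge [FW, §2]. Let $s_1>\dots>s_N$ be the singular values of an $(N+1)\times N$ matrix of independent real standard Gaussians. Their squares form the Laguerre orthogonal ensemble (LOE). Nguyen and Remenik [NR1] proved that

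$$2\max_{t\in[0,1]}B_1(t)\overset{d}{=}s_1. \tag{1}$$

This is a finite-$N$ version of Johansson's theorem [J] that the maximum of the Airy$_2$ process minus a parabola has a scaled GOE Tracy–Widom law. It has been extended in several directions.

- FitzGerald and Warren [FW] identified $\sup_{t\ge0}\lambda_{\max}(H(t)-tD)$ in law with a point-to-line last passage time. Here $H$ is Hermitian Brownian motion and $D$ is any positive diagonal matrix. The case $D=I$ is equivalent to (1), through results of Baik and Rains [BR]. They also treat the top curves of nested systems jointly, and prove a positive temperature version.
- Liechty, Nguyen and Remenik [LNR] and Rahman [Ra] studied the maximal height for unequal endpoints and obtained Fredholm determinant formulas.
- The joint law of the maximum and its location is found in [NR2], and the maximum over $[0,p]$ is studied in [YZ].

These results concern maxima of top curves. To my knowledge, no interpretation of $s_2,\dots,s_N$ in the bridge model was known, nor a symplectic analogue of (1). We give both.

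### 1.2 The functionals

An *ordered family* is a list $f=(f_1\ge f_2\ge\cdots)$ of continuous functions on an interval. An *array* with top row $t_1\le\dots\le t_k$ is a collection of times $t_i^j$, for $0\le j<k$ and $1\le i\le k-j$, such that

$$t_i^0=t_i,\qquad t_i^{j-1}\le t_i^j\le t_{i+1}^{j-1}. \tag{2}$$

Maximizing over arrays with this top row, put

$$f[t_1,\dots,t_k]=\max\Big\{\sum_{i=1}^k f_1(t_i)-\sum_{j=1}^{k-1}\sum_{i=1}^{k-j}(f_j-f_{j+1})(t_i^j)\Big\}. \tag{3}$$

This is a $k$-path last passage value, and it involves only the top $k$ curves. For example, $f[t]=f_1(t)$ and $f[t,t]=f_1(t)+f_2(t)$.

We treat three cases together. In the table, $1\le k\le n$ and the suprema are over $t_1\le\dots\le t_k$.

| $\beta$ | data | $n$ | $S_k$ | $\varrho(x)$ |
|---|---|---|---|---|
| 1 | $f$ with $N$ curves | $N$ | $\sup 2f[t_1,\dots,t_k]$ | $e^{-x/2}$ |
| 2 | $f,f'$ with $N\le N'$ curves | $N$ | $\sup\big(f[t_1,\dots,t_k]+f'[t_1,\dots,t_k]\big)$ | $x^{N'-N}e^{-x}$ |
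| 4 | $f$ with $N\ge2$ curves | $\lfloor N/2\rfloor$ | $\sup f[t_1,t_1,\dots,t_k,t_k]$ | $x^{2(N-2n)}e^{-x}$ |

Set $S_0=0$ and $\sigma_k=S_k-S_{k-1}$. Let $x_1>\dots>x_n>0$ be the Laguerre ensemble with density proportional to

$$\prod_{i<j}(x_i-x_j)^\beta\prod_i\varrho(x_i). \tag{4}$$

For $\beta=1$ this is the law of $(s_1^2,\dots,s_N^2)$.

### 1.3 New results

**Theorem 1.** *Let $\beta\in\{1,2,4\}$ and $b\in\mathbb R$. Let $f_j(t)=B_j(t)+bt$ be non-intersecting Brownian bridges from $0$ to $b$. For $\beta=2$, let $f'$ be an independent family of $N'$ such bridges. Then*

$$(\sigma_1,\dots,\sigma_n)\overset d=\Big(b+\sqrt{b^2+x_1},\ \dots,\ b+\sqrt{b^2+x_n}\Big).$$

For $\beta=1$ and $b=0$ this says

$$(\sigma_1,\dots,\sigma_N)\overset d=(s_1,\dots,s_N).$$

The first coordinate is (1). The second functional is

$$\sigma_2=2\max_{t}\Big\{\min\Big(\max_{[0,t]}B_1,\ \max_{[t,1]}B_1\Big)-B_1(t)+B_2(t)\Big\}.$$

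The first coordinates in the other two cases give the following companions of (1).

**Corollary 2.** *The square of $\max_t(B_1+B_2)$ has the law of the largest point of the Laguerre symplectic ensemble (4), and*

$$\max_{t\in[0,1]}\big(B_1(t)+B_2(t)\big)\overset d=s_2 .$$

*For independent families $B,B'$ of $N$ and $N'$ bridges, $\max_t(B_1+B_1')$ has the law of the largest singular value of an $N\times N'$ standard complex Gaussian matrix.*

**Theorem 3.** *Let $0<\mu_1<\dots<\mu_N$, and let $f(t)$, $t\ge0$, be the ordered eigenvalues of $H(t)-t\operatorname{diag}(\mu)$. The $\beta=1$ functionals of $f$ on $[0,\infty)$ have joint density*

$$\prod_i\mu_i\prod_{i<j}\frac{\mu_i+\mu_j}{\mu_j-\mu_i}\ \det\big[e^{-\mu_i\sigma_k}\big]_{i,k=1}^N,\qquad \sigma_1>\dots>\sigma_N>0. \tag{5}$$

*For coinciding positive drifts the law is the limit of (5). In particular, if all drifts equal $\mu$, then $(2\mu\sigma_k)_{k\le N}$ is the LOE.*

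The density (5) is the law of the RSK shape of a symmetric exponential environment, whose first row is twice the point-to-line passage time; see [BR] and [FW, §2]. Thus [FW, Theorem 1] is the $\sigma_1$-marginal of Theorem 3.

Let $\mathcal A_1>\mathcal A_2>\cdots$ be the lines of the Airy line ensemble, and put $\mathcal L_j(t)=\mathcal A_j(t)-t^2$. Let $\xi^{\beta}_1>\xi^\beta_2>\cdots$ be the negatives of the eigenvalues of the stochastic Airy operator of [RRV]. For $\beta=1,4$ these are the GOE and GSE edge point processes, in the normalization of that paper.

**Theorem 4.** *The functionals $\sigma_k$ of $\mathcal L$ on $\mathbb R$ are almost surely finite, and*

$$(\sigma_k)_{k\ge1}\overset d=(2^{1/3}\xi_k^{1})_{k\ge1}\quad(\beta=1),\qquad (\sigma_k)_{k\ge1}\overset d=(2\xi_k^{4})_{k\ge1}\quad(\beta=4).$$

*In particular, $\max_t\{\tfrac12(\mathcal A_1(t)+\mathcal A_2(t))-t^2\}$ has the GSE Tracy–Widom law of $\xi_1^4$.*

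The case $\beta=k=1$ is Johansson's theorem. Ferrari [Fe] earlier found the GOE edge process in a different model, multilayer flat polynuclear growth.

### 1.4 Method

We adjoin one reflection to the symmetric group and apply the Pitman transform of the enlarged group to the bridges. Section 3 identifies the transformed process with the spectrum of a Gaussian matrix process. Section 4 shows, path by path, that its endpoint records $\sigma_1,\dots,\sigma_n$.

The main outside input is the theory of Biane, Bougerol and O'Connell [BBO1, BBO2], which extends work of O'Connell and Yor [OY]. For a single bridge, our construction is the classical bridge-to-meander transformation [BP].

## 2. Preliminaries

### 2.1 Pitman transforms

Fix a root system in a Euclidean space $V$. The roots need not span $V$. Write $\alpha_i$ for the simple roots, $\alpha_i^\vee=2\alpha_i/|\alpha_i|^2$, $W$ for the Weyl group, $w_0$ for its longest element, and $C=\{z:\langle\alpha_i,z\rangle\ge0\text{ for all }i\}$.

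A *path* is a continuous map $f:[0,T]\to V$ with $f(0)=0$. Define

$$\mathcal P_if(t)=f(t)+h(t)\alpha_i,\qquad h(t)=\max_{s\le t}\big(-\langle\alpha_i^\vee,f(s)\rangle\big). \tag{6}$$

We call $h(T)$ the *push*. Each $\mathcal P_i$ is positively homogeneous and Lipschitz in the uniform norm. We use three known facts.

**Fact A** [BBO1, §2]. The composition $\mathcal P$ of the $\mathcal P_i$ along a reduced word for $w_0$ does not depend on the word. The path $\mathcal Pf$ stays in $C$, paths in $C$ are fixed by $\mathcal P$, and $\mathcal P\mathcal P_i=\mathcal P$ for all $i$.

Fix a reduced word, with letters $i_r$. Let $a=(a_r)$ be the vector of pushes made in computing $\mathcal Pf$, and put

$$\operatorname{wt}(a)=\sum_r a_r\alpha_{i_r}=\mathcal Pf(T)-f(T).$$

The *string polytope* $M_\lambda$ is the set of vectors $a$ arising from paths with $\mathcal Pf(T)=\lambda$.

**Fact B** [BBO2, §5, in particular Theorem 5.5]. Let $X$ be standard Brownian motion in $V$. Then $\mathcal PX$ is Brownian motion conditioned in Doob's sense to stay in $C$. Given $\mathcal PX$ on $[0,T]$, with endpoint $\lambda$, the vector $a$ is uniform on $M_\lambda$. For $v,\lambda$ in the interior of $C$,

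$$\int_{M_\lambda}e^{-\langle v,\operatorname{wt}(a)\rangle}da=\frac{\theta(v,\lambda)}{\pi(v)}, \tag{7}$$

where $\theta(v,\lambda)=\sum_{w\in W}\det(w)e^{\langle v,w\lambda-\lambda\rangle}$ and $\pi(v)=\prod_{\alpha>0}\langle v,\alpha\rangle$.

Now let $\mathfrak g$ be $\sqrt{-1}$ times the Lie algebra of a compact connected group, with an invariant inner product, and let $V$ be a Cartan subspace. For $A\in\mathfrak g$, let $\operatorname{rad}A$ be the unique point of $C$ conjugate to $A$. This is a continuous function of $A$. Let $\operatorname{pr}$ be orthogonal projection onto $V$.

**Fact C.** If $Z$ is standard Brownian motion in $\mathfrak g$, then on $[0,T]$

$$(\mathcal PX,\ X(T))\overset d=(\operatorname{rad}Z,\ \operatorname{pr}Z(T)).$$

This is a standard consequence of Fact B. The process $\operatorname{rad}Z$ is the same conditioned Brownian motion, and given this process, $Z(T)$ is uniform on its orbit. Harish-Chandra's formula and (7) then give the same conditional Laplace transform for the two second components.

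### 2.2 Three root systems

For $\beta=1,4$, take $V=\mathbb R^N$ and $\alpha_j=e_j-e_{j+1}$ for $1\le j<N$. For $\beta=2$, take $V=\mathbb R^N\oplus\mathbb R^{N'}$ and include also $\alpha_j'=e_j'-e_{j+1}'$ for $1\le j<N'$. Objects attached to this smaller root system carry the label $K$. Thus paths in $C_K$ are ordered families, or pairs of them, started at $0$. We call them *ordered paths*.

Adjoin one more simple root:

$$\alpha_0=-e_1\ \ (\beta=1),\qquad \alpha_0=-e_1-e_1'\ \ (\beta=2),\qquad \alpha_0=-e_1-e_2\ \ (\beta=4).$$

The enlarged systems have types $\mathrm B_N$, $\mathrm A_{N+N'-1}$ and $\mathrm D_N$. From now on $W,C,\mathcal P$ refer to them. The chambers are

$$\begin{aligned}
\beta=1:&\quad z_N\le\dots\le z_1\le0,\\
\beta=2:&\quad z_N\le\dots\le z_1\le-z_1'\le\dots\le-z'_{N'},\\
\beta=4:&\quad z_N\le\dots\le z_2\le-|z_1|.
\end{aligned}\tag{8}$$

Put $d=1$ for $\beta=1,2$, and $d=2$ for $\beta=4$.

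The corresponding spaces $\mathfrak g$ consist of the Hermitian matrices

$$A=\begin{pmatrix}H&Y\\Y^*&-H^{\mathsf T}\end{pmatrix}\quad(\beta=1,4),\qquad A=\begin{pmatrix}H&Y\\Y^*&-H'\end{pmatrix}\quad(\beta=2).$$

The complex matrix $Y$ is symmetric $N\times N$ for $\beta=1$, arbitrary $N\times N'$ for $\beta=2$, and antisymmetric $N\times N$ for $\beta=4$. The groups are $Sp(N)$, $U(N+N')$ and $SO(2N)$, respectively. The roots of $Sp(N)$ differ from those of $\mathrm B_N$ only in length, which does not affect $W$, $C$ or $\mathcal P$.

Use the squared norm $\frac12\operatorname{tr}A^2$ for $\beta=1,4$ and $\operatorname{tr}A^2$ for $\beta=2$. Then $V$ embeds isometrically by $H=\operatorname{diag}z$, $H'=\operatorname{diag}z'$, $Y=0$.

Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the splitting into diagonal and off-diagonal blocks. The block diagonal subgroup $K$, which is $U(N)$ or $U(N)\times U(N')$, preserves both summands. Its root system is the smaller one above, and $\operatorname{rad}_K$ lists the ordered eigenvalues of $H$ (and $H'$).

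A standard Gaussian vector in $\mathfrak p$ has density proportional to $e^{-\frac12\operatorname{tr}YY^*}$ for $\beta=1,4$, and to $e^{-\operatorname{tr}YY^*}$ for $\beta=2$. The classical Jacobians for symmetric, rectangular and antisymmetric complex matrices give the following; see [Hu, Ch. III] or [Fo, Ch. 3].

**Fact D.** The nonzero eigenvalues of $YY^*$ are $n$ distinct numbers, each of multiplicity $d$, with joint law (4).

## 3. The law of the transformed bridges

Let $Z^\circ$ be a standard Brownian bridge in $\mathfrak k$ on $[0,1]$, from $0$ to $0$. Let $Z_{\mathfrak p}$ be an independent standard Brownian motion in $\mathfrak p$. For $A\in\mathfrak k$ put $Z^A(t)=Z^\circ(t)+tA$.

**Proposition 5.** *For every $A\in\mathfrak k$, as processes on $[0,1]$,*

$$\mathcal P(\operatorname{rad}_KZ^A)\overset d=\operatorname{rad}(Z^A+Z_{\mathfrak p}).$$

*Proof.* Let $F$ be a bounded continuous functional of paths, and set

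$$\Phi(A)=\mathbb E\,F\big(\mathcal P(\operatorname{rad}_KZ^A)\big),\qquad \Psi(A)=\mathbb E\,F\big(\operatorname{rad}(Z^A+Z_{\mathfrak p})\big).$$

Both functions are bounded, continuous and invariant under conjugation by $K$.

Let $G$ be an independent standard Gaussian vector in $\mathfrak k$. Then $Z^G$ is Brownian motion in $\mathfrak k$, and $Z^G+Z_{\mathfrak p}$ is Brownian motion in $\mathfrak g$. For $\zeta\in V$,

$$\mathbb E\big[\Phi(G)e^{i\langle\zeta,G\rangle}\big]=\mathbb E\big[F(\mathcal P\mathcal P_KX)e^{i\langle\zeta,X(1)\rangle}\big]=\mathbb E\big[F(\mathcal PX)e^{i\langle\zeta,X(1)\rangle}\big]=\mathbb E\big[\Psi(G)e^{i\langle\zeta,G\rangle}\big].$$

The three equalities use Fact C for $\mathfrak k$, Fact A, and Fact C for $\mathfrak g$, in that order.

The first and last expressions are $K$-invariant functions of $\zeta\in\mathfrak k$, and every $K$-orbit in $\mathfrak k$ meets $V$. So they agree on all of $\mathfrak k$. Uniqueness of Fourier transforms gives $\Phi=\Psi$ almost everywhere, and continuity gives $\Phi=\Psi$ everywhere. ∎

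## 4. The endpoint of the transformed path

This section is deterministic.

### 4.1 Removing curves by sweeps

Let $f_1\ge\dots\ge f_m$ start at $0$. Let $h$ be continuous and nondecreasing, with $h(0)=0$. Put $h_0=h$ and, for $1\le j<m$,

$$h_j(t)=\max_{s\le t}\big(h_{j-1}-f_j+f_{j+1}\big)(s),\qquad g_j=f_j-h_{j-1}+h_j. \tag{9}$$

Write $D_hf=(g_1,\dots,g_{m-1})$.

**Lemma 6.** *Applying $\mathcal P_1,\dots,\mathcal P_{m-1}$, in this order, to $(f_1-h,f_2,\dots,f_m)$ gives $(g_1,\dots,g_{m-1},f_m-h_{m-1})$, with pushes $h_j(T)$. Moreover,*

$$h_j\le h_{j-1},\qquad f_j\ge g_j\ge f_{j+1}. \tag{10}$$

*In particular $D_hf$ is ordered. If all $f_j(T)=b$, then all $g_j(T)=b$ and all $h_j(T)=h(T)$.*

*Proof.* By induction, just before $\mathcal P_j$ is applied, coordinates $j$ and $j+1$ are $f_j-h_{j-1}$ and $f_{j+1}$. By (6) they become $g_j$ and $f_{j+1}-h_j$.

Since $h_{j-1}$ is nondecreasing and $f_j\ge f_{j+1}$, we have $h_j\le h_{j-1}$. This is the inequality $g_j\le f_j$. Taking $s=t$ in (9) gives $g_j\ge f_{j+1}$. The last assertion follows from (10) and the definition of $g_j$. ∎

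A *sweep of size $m$* acts on the first $m$ coordinates. For $\beta=2$ it also acts on the first $m'=m+N'-N$ primed coordinates. It applies the following maps, from left to right:

- $\beta=1$: $\mathcal P_0;\ \mathcal P_1,\dots,\mathcal P_{m-1}$.
- $\beta=2$: $\mathcal P_0;\ \mathcal P_1,\dots,\mathcal P_{m-1};\ \mathcal P'_1,\dots,\mathcal P'_{m'-1}$.
- $\beta=4$: $\mathcal P_0;\ \mathcal P_2,\dots,\mathcal P_{m-1};\ \mathcal P_1,\dots,\mathcal P_{m-2}$.

Suppose these coordinates are ordered. Let $h$ be the running maximum of $2f_1$, $f_1+f_1'$ or $f_1+f_2$, respectively. Then $\mathcal P_0$ subtracts $h$ from $f_1$, from both $f_1$ and $f_1'$, or from both $f_1$ and $f_2$. By Lemma 6, after the sweep the first $m-d$ coordinates (and the first $m'-1$ primed ones) form the ordered path

$$\mathcal Tf=D_hf,\qquad \mathcal T(f,f')=(D_hf,D_hf'),\qquad \mathcal Tf=D_h\big(f_1,D_h(f_2,\dots,f_m)\big),$$

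respectively. In the last case, (10) shows that the argument of the outer $D_h$ is ordered.

Starting from an ordered path in $V$, perform $n$ sweeps, of sizes $N,N-d,\dots,N-d(n-1)$. Let $\tau_k$ be the push of $\mathcal P_0$ in the $k$th sweep. When $\beta=2$, we also write $f$ for the whole path $(f,f')$.

**Lemma 7.** *A reduced word for the longest element of $W_K$, followed by these sweeps, is a reduced word for $w_0$. Hence the sweeps take an ordered path $f$ to $\mathcal Pf$.*

*Proof.* The reflections in one sweep compose to

$$\begin{aligned}
\beta=1:&\quad (z_1,\dots,z_m)\mapsto(z_2,\dots,z_m,-z_1),\\
\beta=2:&\quad (z_1,\dots,z_m;z_1',\dots,z'_{m'})\mapsto(z_2,\dots,z_m,-z_1';\,z_2',\dots,z'_{m'},-z_1),\\
\beta=4:&\quad (z_1,\dots,z_m)\mapsto(z_3,\dots,z_m,-z_2,-z_1).
\end{aligned}$$

The longest element of $W_K$ reverses each block of coordinates. So the whole word acts as follows.

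- For $\beta=1$, and for $\beta=4$ with $N$ even, it is $z\mapsto-z$.
- For $\beta=4$ with $N$ odd, it is $z\mapsto(z_1,-z_2,\dots,-z_N)$.
- For $\beta=2$, it reverses the list $(z_N,\dots,z_1,-z_1',\dots,-z'_{N'})$.

In each case this is $w_0$. For $\beta=1,2,4$, the sweeps contain $N(N+1)/2$, $NN'$ and $N(N-1)/2$ letters. These are the numbers of positive roots outside the system of $K$, so the word is reduced. Finally, $\mathcal P_Kf=f$ when $f$ is ordered. ∎

Suppose that all coordinates of the ordered path $f$ end at $b$. By Lemmas 6 and 7, the coordinates $N,N-1,\dots,N-dn+1$ of $\mathcal Pf(T)$ are

$$b-\tau_1,\ \dots,\ b-\tau_n,\qquad\text{each repeated }d\text{ times}. \tag{11}$$

For $\beta=2$ the same holds for the primed coordinates $N',\dots,N'-N+1$. It remains to identify $\tau_k$ with $\sigma_k$.

### 4.2 A variational formula

In this subsection assume $N=dn$, and also $N'=N$ if $\beta=2$. Let $\omega=-\frac12(1,\dots,1)\in V$.

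View a vector with entries $\pm\frac12$ as a particle configuration, in which a site is occupied when its entry is $-\frac12$. The orbit $W\omega$ consists of all configurations for $\beta=1$, those with equally many primed and unprimed particles for $\beta=2$, and those with an even number of particles for $\beta=4$. For every simple root $\alpha$ and every $\nu\in W\omega$,

$$\langle\omega,\alpha^\vee\rangle\ge0,\qquad \langle\nu,\alpha^\vee\rangle\in\{-1,0,1\}.$$

A *trajectory* is a sequence $-\omega=\nu_0,\nu_1,\dots,\nu_\ell=\omega$ in $W\omega$ whose steps $\nu_r-\nu_{r-1}$ are simple roots, together with times $0=u_0\le u_1\le\dots\le u_{\ell+1}=T$. Its *value* for a path $f$ is

$$\sum_{r=0}^\ell\langle\nu_r,f(u_{r+1})-f(u_r)\rangle=\langle\omega,f(T)\rangle-\sum_{r=1}^\ell\langle\nu_r-\nu_{r-1},f(u_r)\rangle. \tag{12}$$

The next lemma is a case of the generalized Greene formula of [BBO1, §3]. We give a direct proof.

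**Lemma 8.** *For every path $f$, the maximal value $L(f)$ of a trajectory is $\langle\omega,\mathcal Pf(T)\rangle$.*

*Proof.* If $f$ stays in $C$, every subtracted term in (12) is nonnegative, and all of them vanish when $u_1=\dots=u_\ell=0$. So $L(f)=\langle\omega,f(T)\rangle$ for such paths. It therefore suffices to show that $L(\mathcal P_if)=L(f)$ for all $f$ and $i$.

Put $\alpha=\alpha_i$ and $y=\langle\alpha^\vee,f\rangle$, and write $f=f^\perp+\frac12y\alpha$. The map $\mathcal P_i$ fixes $f^\perp$ and replaces $y$ by $y+2h$, where $h(t)=\max_{s\le t}(-y(s))$.

Given a trajectory, let $c_r=\langle\nu_r,\alpha^\vee\rangle$. An $\alpha$-step changes $c$ from $-1$ to $1$, and no other step increases $c$. Also $c_0\le0\le c_\ell$. Hence the indices with $c_r\ne0$ split into maximal blocks of consecutive indices on which $c$ reads $-1,\dots,-1,1,\dots,1$. Each block contains exactly one $\alpha$-step.

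Suppose a block occupies the time interval $[p,q]$ and its $\alpha$-step occurs at time $u$. Its contribution to the $y$-dependent part of the left side of (12) is

$$\tfrac14|\alpha|^2\big(y(p)+y(q)-2y(u)\big).$$

The other steps inside the block are orthogonal to $\alpha$. So the $\alpha$-step can be moved to any time in $[p,q]$: this replaces some states by their reflections in $\alpha^\perp$, which still lie in $W\omega$. The move changes neither the value for $f^\perp$ nor the time intervals of the blocks. Optimizing these moves, we obtain

$$L(f)=\max_{\text{trajectories}}\Big\{\text{value for }f^\perp+\tfrac14|\alpha|^2\sum_{\text{blocks }[p,q]}\delta_y(p,q)\Big\},$$

where $\delta_y(p,q)=y(p)+y(q)-2\min_{[p,q]}y$.

It remains to check that $\delta_{y+2h}(p,q)=\delta_y(p,q)$. This is clear if $h(p)=h(q)$. Otherwise $\min_{[p,q]}y=-h(q)$. On $[p,q]$ we have $y+2h\ge h\ge h(p)$, with equality at the first time that $y=-h(p)$. So $\min_{[p,q]}(y+2h)=h(p)$, and both sides equal $y(p)+y(q)+2h(q)$. ∎

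### 4.3 Identification of the pushes

We return to general $N$ and $N'$.

**Proposition 9.** *If $f$ is an ordered path whose coordinates all end at $b$, then $\tau_k=\sigma_k$ for $1\le k\le n$.*

*Proof.* We show that $\tau_1+\dots+\tau_k=S_k$. By (9), the $j$th curve of $\mathcal Tf$ is computed from the top $j+d$ curves, by a formula that does not involve the total number of curves. Hence $\tau_1,\dots,\tau_k$ are unchanged if we delete all but the top $dk$ curves of each family. The same is true of $S_k$. We may therefore assume $N=dk$, and $N'=N$ when $\beta=2$.

By (11), (12) and Lemma 8,

$$\max_{\text{trajectories}}\ \sum_{r=1}^{\ell}-\langle\nu_r-\nu_{r-1},f(u_r)\rangle=\langle\omega,\mathcal Pf(T)-f(T)\rangle=\begin{cases}\frac12\sum_{i\le k}\tau_i,&\beta=1,\\[2pt] \sum_{i\le k}\tau_i,&\beta=2,4.\end{cases}\tag{13}$$

A trajectory goes from the empty configuration to the full one. For $j\ge1$, an $\alpha_j$-step at time $t$ moves a particle from site $j$ to the empty site $j+1$. It contributes $-(f_j-f_{j+1})(t)$ to the sum in (13).

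*Case $\beta=1$.* An $\alpha_0$-step at time $t$ creates a particle at site $1$ and contributes $f_1(t)$. The $i$th particle created ends at site $N+1-i$. Let $t_i^0$ be its creation time and $t_i^j$ the time at which it leaves site $j$.

There are only two constraints on the order of the steps. A particle must reach a site before leaving it, and it must leave before the next particle arrives. These give exactly the inequalities (2). Conversely, every array comes from a trajectory: list the steps by time, breaking ties by their order in one fixed trajectory. So the left side of (13) is $\max f[t_1,\dots,t_k]=S_k/2$.

*Case $\beta=2$.* An $\alpha_0$-step creates a particle at site $1$ in both families and contributes $f_1(t)+f_1'(t)$. Trajectories now give exactly the pairs of arrays with a common top row. The left side of (13) is $S_k$.

*Case $\beta=4$.* An $\alpha_0$-step creates particles at sites $1$ and $2$ and contributes

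$$f_1(t)+f_2(t)=2f_1(t)-(f_1-f_2)(t).$$

This is the same as a creation, a jump to site $2$, and a second creation, all at time $t$. Trajectories thus give exactly the arrays with top row of the form $(t_1,t_1,\dots,t_k,t_k)$. The left side of (13) is again $S_k$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Take $A=b(1,\dots,1)\in V$ in Proposition 5. Then $\operatorname{rad}_KZ^A$ has the law of the bridge path $f$ in Theorem 1. At time $1$ we obtain

$$\mathcal Pf(1)\overset d=\operatorname{rad}\begin{pmatrix}bI&Y\\Y^*&-bI\end{pmatrix},$$

with $Y$ as in Fact D.

By the singular value decomposition, the eigenvalues of this matrix are $\pm\sqrt{b^2+x}$, where $x$ runs over the $N$ eigenvalues of $YY^*$. For $\beta=2$ there are also $N'-N$ copies of $-b$. By (8) and Fact D, coordinate $N-d(k-1)$ on the right is $-\sqrt{b^2+x_k}$, where $(x_k)_{k\le n}$ has law (4). By (11) and Proposition 9, the same coordinate on the left is $b-\sigma_k$. This proves Theorem 1. ∎

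For Corollary 2, take $b=0$ and $k=1$. For $\beta=2$, (4) is the law of the squared singular values of an $N\times N'$ standard complex Gaussian matrix. For $\beta=4$ we get $\max(B_1+B_2)\overset d=\sqrt{x_1}$.

Forrester and Rains [FR] proved that the even-indexed points $x_2,x_4,\dots$ of the $N$-point ensemble (4) with $\beta=1$ form the ensemble (4) with $\beta=4$ and the same $N$. Hence $\max(B_1+B_2)\overset d=s_2$. ∎

## 6. Proof of Theorem 3

We first record a localization principle for $\beta=1,4$. From (3),

$$f[t_1,\dots,t_k]\le\sum_i f_1(t_i),\qquad f[0,\dots,0]=f_1(0)+\dots+f_k(0).$$

Every entry of an array lies between the extreme entries of its top row. Comparing with the array whose entries are all $0$ gives:

**(L)** Let $R>0$. If $f_1\le R$ everywhere and $f_{dk}(0)\ge-R$, then $S_1,\dots,S_k$ are unchanged when $f$ is restricted to any interval containing $\{t:f_1(t)\ge-4kR\}$.

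Now take $\beta=1$ and $v=-(\mu_1,\dots,\mu_N)$, which lies in the interior of $C$. Let $X$ be Brownian motion in $V$ with drift $v$. By Fact C for $\mathfrak k$ and the Cameron–Martin formula, we may take $f=\mathcal P_KX$. Almost surely $f_1(t)\to-\infty$.

Compute $\mathcal PX$ on $[0,T]$ using the word of Lemma 7. Let $a'$ be the pushes of $\mathcal P_K$. Let $a_j^k(T)$, for $0\le j\le N-k$, be the push of $\mathcal P_j$ in the $k$th sweep. Write $a=(a_j^k)$.

**Step 1: $a$ is a Gelfand–Tsetlin pattern.** We claim that $a$ lies in the cone

$$\Gamma=\{a\ge0:\ a_{j-1}^k\ge a_j^k\ge a_{j-1}^{k+1}\}.$$

The first inequality is in (10). For the second, consider any sweep. Denote its input by $f$ and its output by $g$, and let $h_j$ be as in (9). Let $\tilde h_j$ be the corresponding functions for the next sweep.

Since $2f_1\le h_0$ and $h_1\le h_0$,

$$2g_1=2f_1-2h_0+2h_1\le h_1.$$

As $h_1$ is nondecreasing, $\tilde h_0\le h_1$. If $\tilde h_{j-1}\le h_j$, then by (9) and (10),

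$$\tilde h_{j-1}-g_j+g_{j+1}\le h_{j+1}-(g_j-f_{j+1})\le h_{j+1},$$

so $\tilde h_j\le h_{j+1}$. The claim follows by induction.

Each entry of $a(T)$ is nondecreasing in $T$ and is at most $a_0^1(T)\le2\sup f_1$. So $a(T)$ has a finite limit $a(\infty)$.

**Step 2: the top row of $a(\infty)$ is $\sigma$.** Let $f^T$ equal $f$ on $[0,T]$ and then move linearly on $[T,T+1]$ to the point $(f_1(T),\dots,f_1(T))$. This is an ordered path whose coordinates have a common endpoint.

For large $T$, (L) gives $\sigma_k(f^T)=\sigma_k(f)$. By (10), the top curve of $\mathcal T^{k-1}f^T$ is at most $f_1(T)\le0$ on $[T,T+1]$. So its running maximum does not change there, and $\tau_k(f^T)=a_0^k(T)$. Proposition 9 now gives $\sigma_k(f)=a_0^k(\infty)$.

**Step 3: the law of $a(\infty)$.** The positive roots outside the system of $K$ are $-e_i$ and $-e_i-e_j$ for $i<j$. Put $|a_j|=\sum_ka_j^k$ and $|a_N|=0$, and define

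$$p(a)=\frac{\pi(v)}{\pi_K(v)}e^{-\langle v,\operatorname{wt}(a)\rangle}\mathbf 1_\Gamma(a)=\prod_i\mu_i\prod_{i<j}(\mu_i+\mu_j)\ e^{-\sum_{j=1}^N\mu_j(|a_{j-1}|-|a_j|)}\,\mathbf 1_\Gamma(a).$$

The integral of the last exponential over patterns with top row $a_0=\sigma$ is the standard Gelfand–Tsetlin integral

$$\det[e^{-\mu_i\sigma_k}]\Big/\prod_{i<j}(\mu_j-\mu_i).$$

So the top-row marginal of $p$ is (5). Since (5) has total mass one (see [FW, §2]), $p$ is a probability density.

Condition on $\mathcal PX$ on $[0,T]$, and write $\lambda=\mathcal PX(T)$. By Fact B and Cameron–Martin, $(a',a)$ has density on $M_\lambda$ proportional to $e^{-\langle v,\operatorname{wt}(a')+\operatorname{wt}(a)\rangle}$.

If $(a',a)\in M_\lambda$, then $a\in\Gamma$, because Step 1 applies to every path. Also $a'\in M^K_{\lambda-\operatorname{wt}(a)}$, by the definition of the string polytope. Integrate out $a'$ and apply (7) to both root systems. Whenever $\lambda-\operatorname{wt}(a)$ is interior to $C_K$, the conditional density of $a(T)$ at $a$ is therefore at most

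$$p(a)\,\frac{\theta_K(v,\lambda-\operatorname{wt}(a))}{\theta(v,\lambda)}. \tag{14}$$

The map $\mathcal P$ is Lipschitz, uniformly in $T$, and fixes the path $t\mapsto tv$. Hence $\lambda/T\to v$ almost surely. Also $\langle v,wv-v\rangle<0$ for every $w\ne1$. So, almost surely, on each compact set of values of $a$ the bound (14) applies for large $T$, and the ratio in it tends to $1$ uniformly.

Let $\varphi\ge0$ be continuous with compact support. Bounded convergence and the reverse Fatou lemma give

$$\mathbb E\,\varphi(a(\infty))=\lim_{T\to\infty}\mathbb E\,\varphi(a(T))\le\int\varphi\,p.$$

Thus the law of $a(\infty)$ is dominated by $p(a)\,da$. Both are probability measures, so they are equal. With Step 2, this proves (5).

Finally, for a fixed realization of $H$, (L) shows that $\sigma$ is continuous in $\mu\in(0,\infty)^N$. This gives the statement for coinciding drifts. When all drifts tend to $\mu$, the limit of (5) is proportional to $\prod_{i<j}(\sigma_i-\sigma_j)\,e^{-\mu\sum_i\sigma_i}$. ∎

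## 7. Proof of Theorem 4

For $|t|\le N^{1/3}$ put

$$\mathcal L_j^N(t)=2N^{1/6}\Big(B_j\big(\tfrac12(1+N^{-1/3}t)\big)-\sqrt N\Big).$$

We use two known limits. First, any fixed number of top curves of $\mathcal L^N$ converge in law, locally uniformly, to those of $\mathcal L$ [CH, Theorem 3.1].

Second, by [RRV, Theorem 1.4], the ensembles (4) satisfy

$$N^{-1/3}(x_k-4N)\Rightarrow 2^{4/3}\xi_k^1\quad(\beta=1),\qquad N^{-1/3}(x_k-4N)\Rightarrow4\xi_k^4\quad(\beta=4), \tag{15}$$

jointly for finitely many $k$. To match normalizations, the points in [RRV] are $x_k$ for $\beta=1$ and $x_k/2$ for $\beta=4$, with centering $4n+O(1)$ and scale asymptotic to $2^{4/3}n^{1/3}$.

The functionals are invariant under increasing changes of time. Replacing every $f_j$ by $cf_j+c'$, with $c>0$, replaces $\sigma_k$ by $c\sigma_k+2c'$. So Theorem 1 gives, jointly in $k$,

$$\sigma_k(\mathcal L^N)\overset d=2N^{1/6}\big(\sqrt{x_k}-2\sqrt N\big).$$

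By (15), the right side converges to $2^{1/3}\xi_k^1$ for $\beta=1$ and to $2\xi_k^4$ for $\beta=4$. It remains to show that $\sigma_k(\mathcal L^N)\Rightarrow\sigma_k(\mathcal L)$ jointly.

Apply Theorem 1 with $\beta=1$ and $b=\pm N^{1/6}$. It gives

$$\max_t\big(\mathcal L_1^N(t)\pm t\big)\overset d=N^{1/6}\Big(\sqrt{N^{1/3}+s_1^2}-2\sqrt N\Big),$$

which is tight by (15).

Fix $k$ and $\varepsilon>0$. We can therefore choose $R$ such that, for all large $N$, with probability at least $1-\varepsilon$,

$$\mathcal L_1^N(t)\le R-|t|\ \text{ for all }t,\qquad \mathcal L_{2k}^N(0)\ge-R.$$

The same holds for $\mathcal L$, by the portmanteau theorem on increasing compact intervals. On these events, (L) shows that $S_1,\dots,S_k$ can be computed on the fixed interval $|t|\le(4k+1)R$. On that interval they are finite and continuous in the uniform norm of the top $2k$ curves. Letting $N\to\infty$ and then $\varepsilon\to0$ proves the finiteness and the joint convergence. ∎
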